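\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,enumerate}
\usepackage{a4wide}

\def\NP{\mathrm{NP}}
\def\RP{\mathrm{RP}}
\def\LL{\mathbb{L}}
\def\chrom{\textsc{EulerianChromatic}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def\prob#1#2#3{
\begin{list}{}{\itemsep=-2pt \leftmargin=\parindent}
 \item {\it Name.} #1
 \item {\it Instance.} #2
 \item {\it Output.} #3
\end{list}}

\begin{document}

\title{Inapproximability of the chromatic polynomial\\ of an Eulerian triangulation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The chromatic polynomial $P(G;q)$ counts the proper $q$-colourings of a graph~$G$.
We study the complexity of approximating it when $G$ is an Eulerian triangulation,
that is, a plane triangulation that can be coloured with three colours.
Assuming that NP is different from RP, we show that there is no fully polynomial
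randomised approximation scheme (FPRAS) for any integer $q\geq4$, even if $G$ is $4$-connected.
For $q\leq 3$ the problem is trivial.
This strengthens a recent theorem of Guo and Zhang about general planar graphs.
The main case is $q=4$. Here the result says that it is hard to approximate
the number of ways to split a bipartite cubic planar graph into three perfect matchings.
Gadgets acting on pairs of vertices cannot create conflicting constraints in this case.
We use instead a gadget with two coexisting phases, obtained from the discontinuous
phase transition of the planar random-cluster model with cluster weight~$9$.
\end{abstract}

\section{Introduction}

\subsection{The Tutte polynomial and the colouring of maps}

For a graph $G=(V,E)$ and a set $A\subseteq E$, write $\kappa(A)$ for the number of
components of $(V,A)$. The Tutte polynomial of~$G$ is
$$T(G;x,y)=\sum_{A\subseteq E}(x-1)^{\kappa(A)-\kappa(E)}(y-1)^{|A|-|V|+\kappa(A)}.$$
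Let $q$ be a positive integer. Up to easily computed factors, the value at $(1-q,0)$
is the number $P(G;q)$ of proper $q$-colourings, and the value at $(0,1-q)$ is the number
of nowhere-zero $\mathbb{Z}_q$-flows. Planar duality exchanges these two points.

The classical setting for both counts is the colouring of maps.
A \emph{triangulation} is a connected loopless plane graph in which every face
is bounded by a triangle. Parallel edges are allowed unless we say that it is simple.
By a theorem of Heawood, a triangulation is $3$-colourable if and only if it is
\emph{Eulerian}, meaning that all degrees are even.
The duals of Eulerian triangulations are the connected bipartite cubic plane graphs.
If $B$ is a connected cubic plane graph with dual~$B^*$, and $t(B)$ is the number of
proper $3$-edge-colourings (or \emph{Tait colourings}) of~$B$, then
\begin{equation}\label{eq:tait}
P(B^*;4)=4\,t(B).
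\end{equation}

\subsection{Evaluating the chromatic polynomial}

Exact evaluation of the Tutte polynomial is \#P-hard outside a short list of curves and
points. The list was found by Jaeger, Vertigan and Welsh~\cite{JVW} for general graphs
and by Vertigan~\cite{Vertigan} for planar graphs.
Cai, Guo and Williams~\cite{CGW} showed that counting Tait colourings of cubic planar
graphs is \#P-hard. For a fixed positive integer~$q$, we study the following problem.
\prob{$\chrom(q)$.}{An Eulerian triangulation $G$.}{$P(G;q)$.}
The output is $0$ when $q\leq2$ and $6$ when $q=3$, so only $q\geq4$ is of interest.

\subsection{Approximating the Tutte polynomial of a planar graph}

An FPRAS for a non-negative function~$F$ is a randomised algorithm that, given an
instance~$G$ and $\varepsilon\in(0,1)$, runs in time polynomial in $|G|$ and
$1/\varepsilon$ and returns a number which, with probability at least $3/4$, is within a
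factor $e^\varepsilon$ of $F(G)$. All negative statements in this introduction assume $\RP\neq\NP$.

Goldberg and Jerrum~\cite{GJplanar} ruled out an FPRAS for the Tutte polynomial of a planar
graph in much of the $(x,y)$ plane, including all points with $x,y<0$ and $(x-1)(y-1)>5$.
Their results were extended in~\cite{KupJones,GGH}.
They drew attention to the colouring points $(1-q,0)$ with $q\geq4$, which their method
did not reach. These points were settled by Guo and Zhang~\cite{GZ}, who showed that
there is no FPRAS for counting the $q$-colourings of a planar graph for any $q\geq4$.
Their reduction starts from a problem in which some pairs of vertices prefer equal
colours, some prefer different colours, and the preferences conflict.

One may hope for an algorithm when the structure of the graph removes such conflicts.
Platnick and Randall~\cite{PR} found an FPRAS for the $4$-colourings of bipartite planar
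graphs. Without planarity, colourings of bipartite graphs are hard to count
approximately~\cite{bip}.

\subsection{Approximating the chromatic polynomial of an Eulerian triangulation}

The $4$-colourings of an Eulerian triangulation look like a good candidate for another algorithm.
They have a height representation~\cite{MN}, and any two are connected by Kempe
changes~\cite{Fisk}. In the dual they are decompositions of a bipartite planar graph into
perfect matchings, and single perfect matchings of such a graph can be counted exactly.
Our result is that the problem is nevertheless hard.

\begin{theorem}\label{thm:main}
Suppose $\RP\neq\NP$, and let $q\geq4$ be an integer.
\begin{enumerate}[(1)]
\item There is no FPRAS for $\chrom(q)$, even if the input is simple and $4$-connected.
\item For no $\gamma>0$ is there a randomised polynomial-time algorithm that approximates
$P(G;q)$ within a factor $2^{n^{1-\gamma}}$ on simple Eulerian triangulations with $n$~vertices.
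\end{enumerate}
\end{theorem}

By duality, the same holds for nowhere-zero $\mathbb{Z}_q$-flows in $3$-connected bipartite
cubic planar graphs, and in particular for their Tait colourings.

For $q\geq5$ the proof is short. It follows the strategy of~\cite{GZ} with a new gadget, and
is given in Section~\ref{sec:five}. That gadget fails for $q=4$, and there is a reason.
It follows from Kuperberg's calculus of webs~\cite{KupSpider} that, with four colours,
a $3$-coloured triangulation of a quadrilateral can only encourage opposite corners of the
same class to agree, and opposite corners of different classes to differ.
The $3$-colouring satisfies all such preferences at once.

For $q=4$ we therefore store each Boolean variable in the phase of a large gadget.
Phase coexistence has been used in reductions by Sly~\cite{Sly}, by Goldberg and
Jerrum~\cite{GJPotts}, who used the first-order transition of the mean-field random-cluster
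model, and in the plane by Goldberg, Jerrum and McQuillan~\cite{GJM}.
Our gadget is a piece of the critical random-cluster model on the square lattice with
cluster weight~$9$. The one deep fact that we need about it is a theorem of
Duminil-Copin, Gagnebin, Harel, Manolescu and Tassion~\cite{DGHMT}.
Most of our work goes into turning that theorem into a finite gadget with two exactly
balanced states and exponentially small error.
This part of the proof uses neither~\cite{GZ} nor the four-colour theorem.

Theorem~\ref{thm:main} concerns only the colouring and flow points. It does not settle the
larger questions that remain in the Tutte plane. These include the region $x,y>1$ for
general graphs, where a subexponential algorithm is known~\cite{LY}, and the strips in which
one coordinate exceeds~$1$ and the other lies in $[-1,0)$.

\subsection{The formulation in terms of webs}

For $q=4$ we work in the dual. A \emph{web}~\cite{KupSpider} is a directed graph, drawn
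without crossings in a disc, in which every vertex has degree three and is a source or a sink.
An edge may run out to the boundary of the disc, and such an end is called a \emph{leg}.
We also allow \emph{circles}, which are directed closed curves with no vertices.
A web is \emph{closed} if it has no legs.

A \emph{colouring} of a web gives one of three colours to each edge and circle, so that the
edges at each vertex have distinct colours. The \emph{signature} of the web maps each
assignment of colours to the legs to the number of colourings that extend it.
For a closed web~$B$ we write $t(B)$ for the number of colourings.
Each component of~$B$ is a circle or a bipartite cubic plane graph.
So $t(B)\geq1$ by K\H{o}nig's theorem and, by~(\ref{eq:tait}), an FPRAS for $\chrom(4)$
gives an FPRAS for $t(B)$.

For a pairing $\pi$ of the legs, let $\delta_\pi$ be the function that is~$1$ if paired legs
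have equal colours and $0$ otherwise. If the legs are numbered $1,\dots,2k$ around the disc,
the two \emph{cyclic} pairings are
$$\pi_1=\{\{1,2\},\{3,4\},\dots,\{2k-1,2k\}\}\quad\text{and}\quad
\pi_0=\{\{2,3\},\{4,5\},\dots,\{2k,1\}\}.$$
Our main tool (Lemma~\ref{lem:gadget}) is a web with many legs whose signature is very
nearly a multiple of $\delta_{\pi_0}+\delta_{\pi_1}$.

\section{Technical Preparation}

\subsection{Implementing pairings}\label{sec:implement}

Let the \emph{square} be the web formed by a $4$-cycle with a leg at each vertex.
Its legs are alternately outgoing and incoming, and its signature is
\begin{equation}\label{eq:square}
\delta_{\{12,34\}}+\delta_{\{23,41\}}.
\end{equation}
This is the square relation of~\cite{KupSpider}, and it is easy to check.
There are two extensions if all legs agree, one if the legs form two adjacent pairs of
different colours, and none otherwise.

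Call a point $(x,y)\in\mathbb{Z}^2$ \emph{even} or \emph{odd} according to the parity of $x+y$.
A \emph{tile} is a unit square with corners in $\mathbb{Z}^2$.
Fix an odd integer $L\geq3$ and let $D=[0,L]^2$.
Put a square in each tile of~$D$, with one leg through the midpoint of each side, and join legs
that meet. Directing the squares oppositely in adjacent tiles makes this a web.
It has $4L$ legs, alternately outgoing and incoming.
Number them in order modulo~$4L$, and let $p_i$ be the boundary point between legs $i$ and $i+1$.
Choose the numbering so that $p_0$ is a corner of~$D$.
To \emph{cap} $p_i$ is to join legs $i$ and $i+1$ outside~$D$.

A \emph{terminal set} is a non-empty set~$U$ of legs in which cyclically consecutive members
differ by an odd number. If $i$ and $j$ are consecutive terminals, the \emph{arc} from $i$ to~$j$
is the sequence $p_i,\dots,p_{j-1}$, and its \emph{length} is the number of points in it.
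The arc is even or odd according to the parity of~$p_i$. Even and odd arcs alternate.
In every arc, cap the points $p_{i+1},p_{i+3},\dots,p_{j-2}$.
This leaves a web $D(U)$ whose legs are the terminals. They are again alternately outgoing and incoming.

Now expand every square using~(\ref{eq:square}).
A term of the expansion draws two curves in each tile, cutting off either its two odd corners
or its two even corners. Call the tile \emph{open} in the first case and \emph{closed} in the
second, and let $\omega$ be the set of open tiles.
Together with the caps, the curves form a non-crossing pairing of~$U$ and some number
$c_U(\omega)$ of circles. So the signature of $D(U)$ is
\begin{equation}\label{eq:expand}
\sum_\pi Y(U,\pi)\,\delta_\pi,\qquad\text{where}\quad
Y(U,\pi)=\sum_{\omega\text{ giving }\pi}3^{c_U(\omega)}.
\end{equation}
A quarter turn of~$D$ sends leg~$i$ to leg $i+L$. It preserves the numbers $Y(U,\pi)$ and,
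since $L$ is odd, it exchanges even and odd arcs.

\subsection{The random-cluster measure}

For a finite graph $H$ and $\omega\subseteq E(H)$, let
$$f(\omega)=3^{2\kappa(\omega)+|\omega|-|V(H)|}.$$
Let $\phi_H$ be the probability distribution proportional to~$f$. We also write $\phi_H(X)$ for
the expectation of a function~$X$. This is the random-cluster measure with cluster weight~$9$ and
edge weight~$3$. We use the following standard facts~\cite[Chapters 2 and~3]{Grimmett}.
\begin{enumerate}[(R1)]
\item $f(\omega)f(\omega')\leq f(\omega\cap\omega')f(\omega\cup\omega')$.
Hence increasing functions are positively correlated (the FKG inequality).
By the four functions theorem~\cite{AD}, the same inequality holds for the function obtained
by summing $f$ over the states of a fixed set of edges.
\item Adding edges to~$H$, or identifying vertices, stochastically increases the distribution
of the original edges.
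\item Given the states of all other edges, an edge is open with probability at least~$1/4$.
\end{enumerate}

Identify each tile with the edge joining its two even corners.
These edges form a graph~$\LL$ on the even points, which is a rotated square lattice.
A rectangle~$R$ is regarded as the subgraph formed by its tiles.
Let $\phi^{\mathrm w}_R$ be the measure on~$R$ with all even boundary points identified.
The edge weight $3=\sqrt9$ is the self-dual one, so planar duality~\cite[Section 6.1]{Grimmett}
takes the following form.
\begin{enumerate}[(R4)]
\item[(R4)] Let $\mathbf e=(0,1)$. The closed tiles of $\phi_R$, translated by~$\mathbf e$, are
distributed as the open tiles of $\phi^{\mathrm w}_{R+\mathbf e}$.
\end{enumerate}
As $R$ grows, $\phi_R$ and $\phi^{\mathrm w}_R$ converge to the free and wired measures
$\phi^0$ and~$\phi^1$ on~$\LL$. These are invariant under the symmetries of~$\LL$, and
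$\phi_H\leq\phi^0\leq\phi^1$ in the stochastic order for every finite subgraph~$H$.
The following is the case of cluster weight~$9$ of \cite[Theorem 1.2]{DGHMT}.

\begin{theorem}[Duminil-Copin, Gagnebin, Harel, Manolescu and Tassion]\label{thm:DGHMT}
The measures $\phi^0$ and $\phi^1$ are different. There are constants $c_0,C_0>0$ such that,
under~$\phi^0$, the origin is joined by open edges to a point at distance at least~$n$ with
probability at most $C_0e^{-c_0n}$.
\end{theorem}

We now relate these measures to~(\ref{eq:expand}).
For a finite set $I$ of even points, let $\kappa_I(\omega)$ be the number of components that
meet~$I$, and define the increasing function
$$X_I(\omega)=3^{|I|+1-2\kappa_I(\omega)}.$$
If $\beta_I$ is a path of $|I|-1$ extra edges through the points of~$I$, then
\begin{equation}\label{eq:X}
f(\omega\cup\beta_I)=f(\omega)X_I(\omega).
\end{equation}
If $I$ and $J$ share exactly one point then $\kappa_{I\cup J}\leq\kappa_I+\kappa_J-1$, so
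\begin{equation}\label{eq:super}
X_{I\cup J}\geq X_IX_J.
\end{equation}

Let $U$ be a terminal set. For each even arc, let $I$ be its set of even points and draw
$\beta_I$ just outside~$D$. Let $\beta(U)$ be the union of these paths.
The boundary of a thin neighbourhood of the plane graph $\omega\cup\beta(U)$ consists of the
curves of Section~\ref{sec:implement}, together with one outside connection between the two
terminals of each even arc. By Euler's formula, the neighbourhood of a plane graph $(V,A)$ has
$2\kappa(A)+|A|-|V|$ boundary curves. Therefore
\begin{equation}\label{eq:euler}
f(\omega\cup\beta(U))=3^{c_U(\omega)+o(\pi)},
\end{equation}
where $\pi$ is the pairing given by~$\omega$, and $o(\pi)$ is the number of cycles that $\pi$
forms with the outside connections. The pairing $\pi$ determines, and is determined by, which
even arcs lie in the same component of $\omega\cup\beta(U)$.

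Let $Z=\sum_{\omega\subseteq D}f(\omega)$. For legs $i$ and $j$ with $j-i$ odd, define the
weight of a single strand by
\begin{equation}\label{eq:W}
W(i,j)=\frac{Y(\{i,j\},\{ij\})}{Z}=\frac13\,\phi_D(X_I).
\end{equation}
Here $I$ is the set of even points of the even arc of $\{i,j\}$, and the second equality follows
from (\ref{eq:X}) and~(\ref{eq:euler}). Note that $W$ is invariant under the quarter turn.

\subsection{Global constants}\label{sec:constants}

Let $I_m=\{(0,0),(2,0),\dots,(2m,0)\}$. Let $h(m)$ be the supremum of $\phi_H(X_{I_m})$ over
finite subgraphs $H$ of~$\LL$ that contain $I_m$ and lie in the half-plane $y\geq0$.
Clearly $3^{-m}\leq h(m)\leq3^m$. By (\ref{eq:super}), (R1) and~(R2), we have $h(m+m')\geq h(m)h(m')$.
So there is a constant~$\tau$, the \emph{surface tension}, such that
\begin{equation}\label{eq:tau}
\lim_{m\to\infty}h(m)^{1/m}=e^{-2\tau}\geq\tfrac13
\qquad\text{and}\qquad h(m)\leq e^{-2\tau m}\ \text{ for all }m.
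\end{equation}
The next two lemmas say that a strand has a cost that is exponential in the distance between
its ends. Their proofs are in Section~\ref{sec:deferred}.

\begin{lemma}\label{lem:tau}
$\tau>0$.
\end{lemma}

\begin{lemma}\label{lem:W}
There is an absolute constant $\ell_0$ such that the following holds for every odd $L\geq3$.
Suppose that $j-i$ is odd, and that the shorter arc of $\{i,j\}$ has length~$d$.
\begin{enumerate}[(a)]
\item If this arc lies on one side of~$D$, then $W(i,j)\leq e^{-\tau d}$.
\item If it lies on one side of~$D$ and $d\geq\ell_0$, then $W(i,j)\geq e^{-25\tau d/24}$.
\item In every case, $W(i,j)\leq4e^{-\tau\min(d,L)/2}$.
\end{enumerate}
\end{lemma}

\subsection{Bounds on the weight of a pairing}

Any pairing weighs at most the product of the weights of its strands. In the other direction,
the total weight is at least the product for a cyclic pairing.

\begin{lemma}\label{lem:product}
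Let $U$ be a terminal set. For every non-crossing pairing $\pi$ of~$U$,
\begin{equation}\label{eq:upper}
Y(U,\pi)\leq Z\prod_{\{i,j\}\in\pi}W(i,j).
\end{equation}
If $\pi^*$ is either cyclic pairing of~$U$, then
\begin{equation}\label{eq:lower}
\sum_\pi Y(U,\pi)\geq Z\prod_{\{i,j\}\in\pi^*}W(i,j).
\end{equation}
\end{lemma}

\begin{proof}
We prove (\ref{eq:upper}) by induction on $|U|$. For $|U|=2$ it is the definition of~$W$.
Otherwise, choose consecutive terminals $i$ and $j$ that are paired in~$\pi$.
After a quarter turn if necessary, the arc between them is even. Let $I$ be its set of even points.
Remove $i$ and~$j$ to obtain a terminal set $U'$ and a pairing~$\pi'$.
Then $\beta(U)=\beta(U')\cup\beta_I$.

Let $C$ be the set of vertices that are joined in~$\omega$ to an even arc of~$U'$.
Group the configurations~$\omega$ according to $C$ and the states of the edges that meet~$C$.
A configuration gives $\pi$ on~$U$ if and only if it gives $\pi'$ on~$U'$ and $C\cap I=\emptyset$.
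This condition depends only on the group. Fix a group that satisfies it.
The components that meet~$I$ are untouched by $\beta(U')$, and $o(\pi)=o(\pi')+1$.
So (\ref{eq:X}) and~(\ref{eq:euler}) give
$$3^{c_U(\omega)}=3^{c_{U'}(\omega)}\,X_I(\omega)/3.$$
Within the group, the weights $3^{c_{U'}(\omega)}$ are proportional to $\phi_{D-C}$, and $X_I$
depends only on the edges of $D-C$. By (R2), $\phi_{D-C}(X_I)\leq\phi_D(X_I)=3W(i,j)$.
Summing over groups gives $Y(U,\pi)\leq W(i,j)\,Y(U',\pi')$, which completes the induction.

For (\ref{eq:lower}) we may assume, after a quarter turn, that $\pi^*$ pairs the two ends of each
even arc. Let $J_1,\dots,J_k$ be the sets of even points of these arcs.
Each cycle counted by $o(\pi)$ uses an outside connection, so $o(\pi)\leq k$. Hence
$$3^k\sum_\pi Y(U,\pi)\geq\sum_\omega f(\omega\cup\beta(U))
\geq\sum_\omega f(\omega)\prod_{s=1}^kX_{J_s}(\omega)\geq Z\prod_{s=1}^k\phi_D(X_{J_s}).$$
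The first inequality is from~(\ref{eq:euler}), the second from (R1) and~(\ref{eq:X}), and the
third is the FKG inequality. Now apply~(\ref{eq:W}).
\end{proof}

\subsection{A gadget with two phases}

\begin{lemma}\label{lem:gadget}
Given an odd integer $r\geq3$ and $\eta\in(0,1)$, one can construct, in time polynomial in $r$ and
$\log(1/\eta)$, a web with $4r$ legs, alternately outgoing and incoming, whose signature is
$\sum_\pi Y_\pi\delta_\pi$. The sum is over non-crossing pairings, the coefficients are
non-negative, and
$$Y_{\pi_0}=Y_{\pi_1}>0,\qquad\sum_{\pi\neq\pi_0,\pi_1}Y_\pi\leq\eta\,Y_{\pi_0}.$$
\end{lemma}

\begin{proof}
Choose an odd integer $\ell=O(r+\log(1/\eta))$ such that
$$\ell\geq\ell_0,\qquad\tau\ell\geq48,\qquad 4^{2r}e^{-\tau\ell/16}\leq\eta/3.$$
Let $L=r\ell$, and let $U$ consist of the $4r$ legs whose numbers are multiples of~$\ell$.
The gadget is $D(U)$, with $Y_\pi=Y(U,\pi)$. Write $Y=\sum_\pi Y_\pi$.
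The quarter turn moves each terminal on by $r$ places, and $r$ is odd. So it exchanges $\pi_0$
and~$\pi_1$, and $Y_{\pi_0}=Y_{\pi_1}$.

Define the \emph{span} of a pair of terminals to be their distance around the cycle of $4r$
terminals. In a non-crossing pairing every span is odd, and so is less than~$2r$.
Call a pair \emph{short} if its span is~$1$, and \emph{long} otherwise.
The arc of a short pair lies on one side of~$D$. So by Lemma~\ref{lem:W} its weight lies between
$e^{-25\tau\ell/24}$ and $e^{-\tau\ell}$.
For a long pair of span~$s$ we have $\min(s,r)\geq3$ and $\min(s,r)\geq s/2$, and so
$\min(s,r)/2\geq1+s/12$. Its weight is therefore at most
$$4e^{-\tau\ell\min(s,r)/2}\leq e^{-\tau\ell}\,e^{s-\tau\ell s/12}.$$

Let $\pi$ be a non-crossing pairing that is not cyclic, and let $\sigma\geq3$ be the total span of
its long pairs. Say that a long pair of span~$s$ \emph{covers} the interval of $s+1$ terminals
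that has the pair as its ends. Any two of these intervals are nested or disjoint, and each is a
union of pairs of~$\pi$. The maximal intervals and the uncovered short pairs cut the cycle into
pieces of even size. So the uncovered pairs all belong to one cyclic pairing~$\pi^*$.
It follows that $|\pi\setminus\pi^*|\leq\sigma$.

Divide (\ref{eq:upper}) by~(\ref{eq:lower}). The pairs common to $\pi$ and~$\pi^*$ cancel, and
the bounds above give
$$\frac{Y_\pi}{Y}\leq e^{|\pi\setminus\pi^*|\,\tau\ell/24}\,e^{\sigma-\tau\ell\sigma/12}
\leq e^{-\tau\ell\sigma/48}\leq e^{-\tau\ell/16}.$$
There are at most $4^{2r}$ non-crossing pairings. So the non-cyclic ones have total weight at most
$\eta Y/3$, and $Y_{\pi_0}\geq Y/3$. The lemma follows.
\end{proof}

\section{Proving inapproximability}

\subsection{The starting point}

The \emph{$3$-stretch} of a graph replaces every edge by a path with three edges.
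Goldberg and Jerrum~\cite[Section 3.1]{GJplanar} showed that the following problem is NP-hard.
\prob{\textsc{Stretched Independent Set}.}{The $3$-stretch $\Gamma$ of a cubic planar graph.}%
{The maximum size $\alpha(\Gamma)$ of an independent set in~$\Gamma$.}
For $S\subseteq V(\Gamma)$, let $e(S)$ be the number of edges with both ends in~$S$.
Deleting one end of each such edge leaves an independent set, so
\begin{equation}\label{eq:alpha}
\alpha(\Gamma)=\max_S\,\bigl(|S|-e(S)\bigr).
\end{equation}

\subsection{Some global variables}

Fix an instance $\Gamma$ with $n$ vertices and $9n/8$ edges, drawn in the plane.
We may assume that $n$ is large.
Direct each of the three-edge paths from one end to the other, and let $d^+(x)\leq3$ be the
out-degree of a vertex~$x$. Set
$$m=n^2,\qquad M=34mn,\qquad\eta=3^{-M-2n},\qquad K=2^{m|E(\Gamma)|}\,3^{2mn}.$$
We write $A\approx A'$ if $C^{-n}\leq A/A'\leq C^n$ for an absolute constant~$C$.

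\subsection{The main lemma}

\begin{lemma}\label{lem:four}
There is no FPRAS for $\chrom(4)$ unless $\RP=\NP$.
\end{lemma}

\begin{proof}
We build a closed web~$B$ such that $t(B)$ reveals $\alpha(\Gamma)$.
Each vertex $x$ of~$\Gamma$ is replaced by a gadget from Lemma~\ref{lem:gadget} with error~$\eta$.
Number its legs clockwise, so that the odd legs are outgoing. Write $Y_x$ for its
coefficient $Y_{\pi_0}=Y_{\pi_1}$.

The legs of the gadget are divided into intervals called \emph{ports}.
Each port has even size and begins with an odd leg. The ports are as follows.
\begin{itemize}
\item There is a port with $2m$ legs for each edge leaving~$x$, and a port with $2m+2$ legs for
each edge entering~$x$. These appear in the same cyclic order as the edges.
\item There is a \emph{reward port} with $2u_x$ legs, where $u_x=(3-d^+(x))m+j_x$.
We choose $j_x\in\{1,2,3,4\}$ so that the total number of legs is $4$ modulo~$8$, as
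Lemma~\ref{lem:gadget} requires. The legs of this port are joined in $u_x$ consecutive pairs.
\item There is a \emph{penalty port} with $4m+2$ legs. Its first leg is joined to its last, and
the others are joined in $2m$ consecutive pairs.
\end{itemize}

Each directed edge $(x,y)$ of~$\Gamma$ is replaced by a \emph{band}.
List the legs of its port at~$x$ clockwise as $x_1,\dots,x_{2m}$, and the legs of its port at~$y$
anticlockwise as $y_0,\dots,y_{2m+1}$. Then $x_s$ faces $y_s$, and each of them is outgoing
exactly when $s$ is odd. For $1\leq s\leq2m$, let the legs $x_s$ and $y_s$ meet at a new
vertex~$z_s$. For $1\leq j\leq m$, add an edge from $z_{2j}$ to $z_{2j-1}$.
Then $z_s$ is a sink for odd~$s$ and a source for even~$s$.

Each band leaves an incoming leg $y_0$ on its left and an outgoing leg $y_{2m+1}$ on its right.
A stretched edge has three bands. Join its three left legs to one new source, and its three right
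legs to one new sink. These edges can be drawn alongside the path without crossings.
This completes the closed web~$B$, which has polynomial size.

Expanding the signature of every gadget gives
\begin{equation}\label{eq:tB}
t(B)=\sum_{(\pi_x)}\Bigl(\prod_xY_{x,\pi_x}\Bigr)\,t\bigl(B[(\pi_x)]\bigr).
\end{equation}
Here $Y_{x,\pi}$ is the coefficient of~$\pi$ in the gadget at~$x$, and $B[(\pi_x)]$ is the closed
web in which that gadget has been replaced by the pairing~$\pi_x$, for every~$x$.

First consider the terms in which some $\pi_x$ is not cyclic.
Each gadget has at most $32m$ legs, so at most $M$ edges of~$B$ are not internal to a gadget.
Their colours determine a colouring of $B[(\pi_x)]$.
The coefficients of the gadget at~$x$ sum to at most $3Y_x$. So these terms contribute at most
\begin{equation}\label{eq:junk}
n\,\eta\,3^{n}\,3^M\prod_xY_x\leq\prod_xY_x.
\end{equation}

The other terms are indexed by the set $S=\{x:\pi_x=\pi_1\}$. Write $B_S$ for the corresponding web.
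If $x\in S$, the reward port of~$x$ becomes $u_x$ circles.
If $x\notin S$, the inner legs of its penalty port become $2m$ circles.

To count colourings at a band, we use the fact that a \emph{digon} (two vertices joined by two
edges) can be suppressed. Its two outer edges must have the same colour, and there are then two
ways to colour the digon. So merging the digon and its outer edges into one edge halves the count.
There are four cases for the band of $(x,y)$.
\begin{itemize}
\item If $x\in S$ and $y\notin S$, each pair $z_{2j-1},z_{2j}$ is joined by three edges.
These $m$ components contribute $6^m$.
\item If $x\in S$ and $y\in S$, each pair $z_{2j-1},z_{2j}$ is a digon, with its second edge
passing through~$x$. These contribute~$2^m$.
\item If $x\notin S$ and $y\notin S$, the same holds with the second edge passing through~$y$.
\item If $x\notin S$ and $y\in S$, each pair $z_{2j},z_{2j+1}$ with $1\leq j<m$ is a digon.
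These contribute $2^{m-1}$.
\end{itemize}
Delete the circles and components just listed, and suppress these digons.
What remains is a closed web with at most two vertices per band and two more per stretched edge.
Each of its circles passes through the first or last leg of some port, and there are at most
$5n$ ports. So it has $O(n)$ vertices and circles. It also has at least one colouring, so its
number of colourings is $\approx1$.

The first case occurs for $\sum_{x\in S}d^+(x)-e(S)$ bands. Also,
$$\sum_{x\in S}(3-d^+(x))+2(n-|S|)+\sum_{x\in S}d^+(x)-e(S)=2n+|S|-e(S).$$
Multiplying the contributions, we get $t(B_S)\approx K\,3^{m(|S|-e(S))}$.
There are $2^n$ sets~$S$. So (\ref{eq:alpha}), (\ref{eq:tB}) and~(\ref{eq:junk}) give
\begin{equation}\label{eq:key}
t(B)\approx K\,3^{m\,\alpha(\Gamma)}\prod_xY_x.
\end{equation}

It remains to remove the unknown factors $Y_x$. Suppose the gadget at~$x$ has $2k$ legs.
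Take a separate copy and close it up by joining its legs according to~$\pi_1$.
The resulting web $B_x$ satisfies $3^kY_x\leq t(B_x)\leq3^{k+1}Y_x$.

Suppose there is an FPRAS for $\chrom(4)$. Taking medians of repeated runs, we can estimate $t(B)$
and all the numbers $t(B_x)$ within a factor of~$2$, with high probability.
By~(\ref{eq:key}), this gives $3^{m\,\alpha(\Gamma)}$ within a factor $e^{O(n)}$.
Since $m=n^2$, that determines $\alpha(\Gamma)$.
So $\NP\subseteq\mathrm{BPP}$, which implies $\RP=\NP$.
\end{proof}

\subsection{The main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:four}, and by Lemma~\ref{lem:five} below, there is no FPRAS for $\chrom(q)$.
We use the fact that if $G$ is the union of two graphs $G_1$ and $G_2$ that meet in a clique with
$j$ vertices, then
\begin{equation}\label{eq:clique}
P(G;q)=P(G_1;q)\,P(G_2;q)/P(K_j;q).
\end{equation}

For (1), let $G$ be an Eulerian triangulation with $n$ vertices.
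If it has two parallel edges, cut along them, and identify the two edges in each piece.
If it is simple and has a separating triangle, cut along the triangle.
In both cases the pieces are smaller $3$-colourable triangulations, and (\ref{eq:clique}) applies.
The quantity $n-2$ is additive under the first operation and $n-3$ under the second, so we finish
with at most $n$ pieces. A simple $3$-colourable triangulation with no separating triangle is
$K_3$ or is $4$-connected. So an FPRAS for simple $4$-connected inputs, run on each piece with
accuracy $\varepsilon/n$ and amplified success probability, would give an FPRAS for all inputs.

For (2), let $G$ be a simple Eulerian triangulation with $n$ vertices.
Form $G_N$ from $N$ copies of~$G$ by pasting each copy into a face of the graph built so far.
This is a simple Eulerian triangulation with at most $Nn$ vertices, and
$P(G_N;q)=P(G;q)^N/P(K_3;q)^{N-1}$.
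An estimate of $P(G_N;q)$ within a factor $2^{(Nn)^{1-\gamma}}$ gives $P(G;q)$ within a factor
$2^{nN^{-\gamma}}$. Taking $N=\lceil(n/\varepsilon)^{1/\gamma}\rceil$ would give an FPRAS,
contrary to~(1).
\end{proof}

\subsection{The deferred proofs from Section~\ref{sec:constants}}\label{sec:deferred}

\begin{proof}[Proof of Lemma~\ref{lem:tau}]
Let $S$ be the set of $2m$ tiles in $[0,2m]\times[-1,0]$.
In~$\LL$ it is a zigzag path. Its vertices are the points of $I=I_m$ and a set $J$ of $m$
consecutive even points on the line $y=-1$.
Let $H^+\supseteq I$ and $H^-\supseteq J$ be finite subgraphs of the half-planes $y\geq0$ and
$y\leq-1$, and let $H=H^+\cup S\cup H^-$. For $\omega\subseteq H^+\cup H^-$,
$$f(\omega\cup S)/f(\omega)=3^{2m}\,9^{1-\kappa_I-\kappa_J}=X_IX_J/3.$$
When $S$ is closed, the two halves are independent. Hence
$$\frac{\phi_{H^+}(X_I)\,\phi_{H^-}(X_J)}{3}=\frac{\phi_H(S\text{ open})}{\phi_H(S\text{ closed})}
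\leq\frac{\phi^0(S\text{ open})}{\phi^0(S\text{ closed})}.$$
The translate $S+\mathbf e$ is the mirror image of~$S$ in the line $y=0$.
So (R4) gives $\phi^0(S\text{ closed})=\phi^1(S\text{ open})$.
Also, for any $S'\subseteq S$, applying (R2) with $S'$ contracted and passing to the limit gives
$\phi^0(S\text{ open}\mid S'\text{ open})\leq\phi^1(S\text{ open}\mid S'\text{ open})$.
Taking suprema over $H^+$ and $H^-$, we conclude that
\begin{equation}\label{eq:sparse}
h(m)\,h(m-1)\leq3\,\frac{\phi^0(S'\text{ open})}{\phi^1(S'\text{ open})}.
\end{equation}

Let $\theta$ be the probability that a given edge is open under~$\phi^0$.
By (R4), the probability under $\phi^1$ is $1-\theta$.
The two measures are stochastically ordered and, by Theorem~\ref{thm:DGHMT}, different.
So their edge densities differ, and $\theta<1/2$. Fix an integer $\rho$ so large that
\begin{equation}\label{eq:rho}
2\theta+\sum_{j\geq2}2^jC_0e^{-c_0(j-1)\rho}\leq1,
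\end{equation}
and let $S'$ consist of every $\rho$th tile of~$S$, starting with the first.
Then $|S'|\geq2m/\rho$, and the FKG inequality gives $\phi^1(S'\text{ open})\geq(1-\theta)^{|S'|}$.

We claim that $\phi_H(F\text{ open})\leq2^{-|F|}$ for every $F\subseteq S'$ and every finite
subgraph $H$ of~$\LL$ that contains~$F$. We use induction on $|F|$, the empty case being trivial.
Let $g$ be the leftmost edge of~$F$. When $g$ is open, let $C$ be its component and let $N\geq1$ be
the number of open edges of~$F$ in~$C$.
Given $C$ and the edges that meet it, the remaining edges have distribution $\phi_{H-C}$.
For $F$ to be open, its other $|F|-N$ edges must lie in $H-C$ and be open. So, by induction,
$$\phi_H(F\text{ open})\leq2^{-|F|}\,\phi_H\bigl(2^N\,\mathbf 1_{g\text{ open}}\bigr).$$
If $N\geq j$ then the left end of~$g$ is joined to a point at distance at least $(j-1)\rho$.
Since $\phi_H\leq\phi^0$, Theorem~\ref{thm:DGHMT} and~(\ref{eq:rho}) show that the last expectation
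is at most~$1$. This proves the claim.

Letting $H$ grow gives $\phi^0(S'\text{ open})\leq2^{-|S'|}$.
Now (\ref{eq:sparse}) gives $h(m)h(m-1)\leq3(2-2\theta)^{-2m/\rho}$.
Since $2-2\theta>1$, we have $\tau>0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:W}]
After a quarter turn if necessary, the shorter arc is even. Say that it runs from $i$ to $j=i+d$.
Let $I$ be its set of even points, so that $W(i,j)=\phi_D(X_I)/3$.

\medskip\noindent{\it Part (a).}\quad
A symmetry of~$\LL$ takes $I$ to $I_{(d-1)/2}$ and takes $D$ into the upper half-plane.
By~(\ref{eq:tau}), $W(i,j)\leq e^{-\tau(d-1)}/3\leq e^{-\tau d}$.

\medskip\noindent{\it Part (b).}\quad
By (\ref{eq:tau}) and Lemma~\ref{lem:tau}, we can fix $m_0$ and a finite subgraph $H_0$ of the
upper half-plane such that $\phi_{H_0}(X_{I_{m_0}})\geq e^{-2m_0\cdot49\tau/48}$.
Cut $I$ into consecutive pieces, each sharing one point with the next.
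We can arrange that all but a bounded number of pieces are copies of $I_{m_0}$ for which the
corresponding copy of~$H_0$ lies in~$D$, and that each remaining piece has two points.
A piece $J$ with two points has $X_J\geq1/3$.
So (\ref{eq:super}), (R1) and~(R2) give $W(i,j)\geq c\,e^{-49\tau d/48}$ for an absolute
constant $c>0$. This is at least $e^{-25\tau d/24}$ when $d$ is large.

\medskip\noindent{\it Part (c), Case 1: $d\leq L$.}\quad
By (a), we may assume that the arc turns a corner of~$D$. It turns only one.
We will glue $D$ to its mirror image so as to straighten the arc.

Choose coordinates in which $D=[1,L+1]\times[0,L]$ and the arc runs from $(a,0)$ through the corner
$(1,0)$ to $(1,b)$, with $a>b\geq1$. (The new origin need not be an even point.)
Then $d=a+b$ and $|I|=(a+b+1)/2$.
The reflection $x\mapsto-x$ preserves parity. Let $D'$ and $I'$ be the images of $D$ and~$I$.
Define
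$$\Sigma_1=[-1,1]\times[0,b],\qquad\Sigma_2=[-1,1]\times[b,L],\qquad
R=D'\cup\Sigma_1\cup\Sigma_2\cup D.$$
Let $J$ consist of the $a+1$ even points between $(-a,0)$ and $(a,0)$.
Let $\psi$ be the random-cluster measure on~$R$ with the points of~$J$ identified. Its density
with respect to $\phi_R$ is $X_J/\phi_R(X_J)$.

The set $\Sigma_1$ has $2b$ edges, and it has $s\leq(b+1)/2$ vertices on the line $x=0$.
Take $\omega\subseteq D\cup D'$. Adding $\Sigma_1\cup\beta_J$ merges these $s$ vertices and all
components that meet $I$ or~$I'$ into a single component. So
$$\frac{f(\omega\cup\Sigma_1\cup\beta_J)}{f(\omega)}
=3^{2b+a}\,9^{1-s-\kappa_I-\kappa_{I'}}=3^{b-1-2s}X_IX_{I'}\geq\frac{X_IX_{I'}}9.$$
When $\Sigma_1\cup\Sigma_2$ is closed, $D$ and $D'$ are independent. Summing over~$\omega$, we get
\begin{equation}\label{eq:glue}
\phi_R(X_J)\;\psi(\Sigma_1\text{ open},\,\Sigma_2\text{ closed})
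\geq\tfrac19\,\phi_D(X_I)^2\;\phi_R(\Sigma_1\text{ closed},\,\Sigma_2\text{ closed}).
\end{equation}

We now compare the two probabilities in~(\ref{eq:glue}). By (R1) and~(R2),
\begin{align*}
\psi(\Sigma_1\text{ open},\,\Sigma_2\text{ closed})&\leq\psi(\Sigma_1\text{ open})\,\phi_R(\Sigma_2\text{ closed}),\\
\phi_R(\Sigma_1\text{ closed},\,\Sigma_2\text{ closed})&\geq\phi_R(\Sigma_1\text{ closed})\,\phi_R(\Sigma_2\text{ closed}).
\end{align*}
Condition $\psi$ on the bottom row of tiles. The result is a random-cluster measure on the other
tiles, with some points of the line $y=1$ identified. By (R2) it is dominated by
$\phi^{\mathrm w}_{R+\mathbf e}$.
The set $\Sigma_1+\mathbf e$ consists of the tiles of~$\Sigma_1$ above the bottom row and two
more tiles. So (R3) and~(R4) give
$$\psi(\Sigma_1\text{ open})\leq16\,\phi^{\mathrm w}_{R+\mathbf e}(\Sigma_1+\mathbf e\text{ open})
=16\,\phi_R(\Sigma_1\text{ closed}).$$
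Substituting in (\ref{eq:glue}), we find that
$\phi_D(X_I)^2\leq144\,\phi_R(X_J)\leq144\,h(a)\leq144\,e^{-2\tau a}$.
Since $a\geq d/2$, we have $W(i,j)\leq4e^{-\tau d/2}$.

\medskip\noindent{\it Part (c), Case 2: $L<d<2L$.}\quad
The quarter turn shows that $W(i,j)=W(i+L,j+L)$.
The even arc of $\{i+L,j+L\}$ runs from $j-3L$ to $i+L$.
Its intersection with the arc from $i$ to~$j$ runs from $i$ to $i+L$, and their union runs from
$j-3L$ to~$j$. The corresponding paths of extra edges intersect and unite in the same way.
By (R1), the function $\beta\mapsto\sum_\omega f(\omega\cup\beta)$ satisfies the lattice inequality.
So, by (\ref{eq:X}), (\ref{eq:W}) and Case~1,
$$W(i,j)^2\leq W(i,i+L)\,W(j,j+L)\leq16\,e^{-\tau L}.\qedhere$$
\end{proof}

\section{Five or more colours}\label{sec:five}

Suppose each edge of a graph is marked positive or negative.
A \emph{disagreement} of a partition of the vertices is a positive edge between two parts or a
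negative edge inside a part. The following problem is NP-hard~\cite{VPJ}. For the version with
unit weights stated here, see~\cite[Proposition 10]{GZ}.
\prob{\textsc{Planar Clustering}.}{A connected planar graph $\Gamma$ with signed edges.}%
{The least number of disagreements of a partition of $V(\Gamma)$.}
As Guo and Zhang observed, four parts always suffice. To see this, split the parts of an optimal
partition into connected pieces, contract the pieces, and apply the four-colour theorem.

\begin{lemma}\label{lem:five}
For an integer $q\geq5$, there is no FPRAS for $\chrom(q)$ unless $\RP=\NP$.
\end{lemma}

\begin{proof}
Draw $\Gamma$ in the plane and take its barycentric subdivision~$G_0$.
This is a triangulation with a vertex for each vertex, edge and face of~$\Gamma$.
These three kinds of vertex form the classes $1$, $2$ and~$3$ of a proper $3$-colouring.
Let $n$ be the number of vertices of~$G_0$, and let $N=n^2$.

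Suppose $u$ is an end of an edge $g$ of~$\Gamma$. We can replace the edge $ug$ of~$G_0$ by a
\emph{chain}, as follows. Delete it, leaving a quadrilateral $u,s_0,g,s_N$.
Inside this, add vertices $s_1,\dots,s_{N-1}$ of class~$3$, each adjacent to $u$ and~$g$.
In each quadrilateral $u,s_{i-1},g,s_i$, add a path with five edges from $u$ to~$g$, and join its
four inner vertices to both $s_{i-1}$ and~$s_i$. Give these vertices the classes $2,1,2,1$.
The graph remains a $3$-coloured triangulation.
Form $G$ by making this replacement at both ends of every positive edge and at one end of every
negative edge. Let $\nu=O(n)$ be the number of chains.

With $c$ colours available, a path with five edges has $a_c=(c-1)(c-2)((c-1)^2+1)$ colourings if its
ends have a given common colour, and $a_c+1$ if they have given distinct colours.
In a chain, $c=q-1$ if $s_{i-1}$ and $s_i$ agree, and $c=q-2$ otherwise.
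Fix the colours of $u$ and~$g$. The transfer matrix from the colour of $s_{i-1}$ to the colour
of~$s_i$ is indexed by the other colours. Its entries are positive integers, and its row sums are
\begin{align*}
\lambda&=a_{q-1}+(q-2)\,a_{q-2}&&\text{if $u$ and $g$ agree,}\\
\mu&=a_{q-1}+1+(q-3)(a_{q-2}+1)&&\text{if they differ.}
\end{align*}
We have $\lambda-\mu=a_{q-2}-(q-2)$, which is positive because $q\geq5$.
So a chain encourages its ends to agree, although they lie in different classes.
Given admissible colours for $s_0$ and~$s_N$, the number of colourings of the chain lies in
$[\lambda^{N-1},\lambda^N]$ in the first case and in $[\mu^{N-1},\mu^N]$ in the second.
In the second case, call the chain \emph{broken}.

Let $b$ be the optimum for~$\Gamma$. Consider an assignment of colours to $V(G_0)$ that is proper
on the edges that were not replaced. It partitions $V(\Gamma)$, and each disagreement forces a
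broken chain at that edge. So at least $b$ chains are broken.

Conversely, colour $V(\Gamma)$ according to an optimal partition, using the first four colours.
Give each edge~$g$ the colour of an end to which it is chained, unless $g$ is a negative
disagreement, in which case give it another of the first four colours.
Give every face the fifth colour. This assignment is proper on the edges that were not replaced,
and it breaks exactly $b$ chains.

There are at most $q^n$ assignments, so
$$\lambda^{-\nu}\leq\frac{P(G;q)}{\lambda^{N\nu}(\mu/\lambda)^{Nb}}\leq q^n.$$
Since $N=n^2$, an estimate of $P(G;q)$ within a factor of~$2$ determines~$b$ when $n$ is large.
An FPRAS would therefore imply $\RP=\NP$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} R.~Ahlswede and D.~E. Daykin.
An inequality for the weights of two families of sets, their unions and intersections.
{\em Z. Wahrsch. Verw. Gebiete}, 43:183--185, 1978.

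\bibitem{CGW} J.-Y. Cai, H.~Guo and T.~Williams.
The complexity of counting edge colorings and a dichotomy for some higher domain Holant problems.
{\em Res. Math. Sci.}, 3:18, 2016.

\bibitem{DGHMT} H.~Duminil-Copin, M.~Gagnebin, M.~Harel, I.~Manolescu and V.~Tassion.
Discontinuity of the phase transition for the planar random-cluster and Potts models with $q>4$.
{\em Ann. Sci. \'Ec. Norm. Sup\'er.}, 54:1363--1413, 2021.

\bibitem{Fisk} S.~Fisk. Geometric coloring theory. {\em Adv. Math.}, 24:298--340, 1977.

\bibitem{GGH} A.~Galanis, L.~A. Goldberg and A.~Herrera-Poyatos.
The complexity of approximating the complex-valued Potts model. arXiv:2005.01076.

\bibitem{GJPotts} L.~A. Goldberg and M.~Jerrum.
Approximating the partition function of the ferromagnetic Potts model.
{\em J. ACM}, 59(5):25, 2012.

\bibitem{GJplanar} L.~A. Goldberg and M.~Jerrum.
Inapproximability of the Tutte polynomial of a planar graph.
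{\em Comput. Complexity}, 21:605--642, 2012. arXiv:0907.1724.

\bibitem{GJM} L.~A. Goldberg, M.~Jerrum and C.~McQuillan.
Approximating the partition function of planar two-spin systems.
{\em J. Comput. System Sci.}, 81:330--358, 2015.

\bibitem{Grimmett} G.~Grimmett. {\em The Random-Cluster Model}. Springer, 2006.

\bibitem{GZ} H.~Guo and X.~Zhang. Approximating spin systems on planar graphs.
arXiv:2608.06172, 2026.

\bibitem{JVW} F.~Jaeger, D.~L. Vertigan and D.~J.~A. Welsh.
On the computational complexity of the Jones and Tutte polynomials.
{\em Math. Proc. Cambridge Philos. Soc.}, 108:35--53, 1990.

\bibitem{KupSpider} G.~Kuperberg. Spiders for rank 2 Lie algebras.
{\em Comm. Math. Phys.}, 180:109--151, 1996.

\bibitem{KupJones} G.~Kuperberg. How hard is it to approximate the Jones polynomial?
{\em Theory Comput.}, 11:183--219, 2015.

\bibitem{LY} J.~Liu and Y.~Yin. Approximating \#BIS in $\exp(\widetilde O(n^{1/3}))$ time.
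arXiv:2611.06657, 2026.

\bibitem{MN} C.~Moore and M.~E.~J. Newman.
Height representation, critical exponents, and ergodicity in the four-state triangular Potts
antiferromagnet. {\em J. Stat. Phys.}, 99:629--660, 2000.

\bibitem{bip} NP-hardness for colorings and antiferromagnetic Potts models on bounded-degree
bipartite graphs. arXiv:2612.22636, 2026.

\bibitem{PR} J.~Platnick and D.~Randall.
Efficient algorithms for uniformly sampling four- and five-colorings of grid regions.
arXiv:2611.35288, 2026.

\bibitem{Sly} A.~Sly. Computational transition at the uniqueness threshold.
In {\em Proc. 51st FOCS}, pages 287--296, 2010.

\bibitem{Vertigan} D.~Vertigan. The computational complexity of Tutte invariants for planar graphs.
{\em SIAM J. Comput.}, 35:690--712, 2005.

\bibitem{VPJ} T.~Voice, M.~Polukarov and N.~R. Jennings. Coalition structure generation over graphs.
{\em J. Artificial Intelligence Res.}, 45:165--196, 2012.

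\end{thebibliography}

\end{document}
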